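\documentclass[reqno,11pt]{amsart}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[A Hexagon with Two Missing Triangles]{Rhombus Tilings of a Hexagon
with Two Missing Triangles: A Proof by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eisenk\"olbl's product formulas for the rhombus
tilings of a symmetric hexagon with a unit bowtie removed at any position
on the symmetry axis. Divided by MacMahon's number and an explicit factor,
the count is a value of a polynomial which we find by Lagrange
interpolation.
\end{abstract}

\maketitle

\section{Introduction}\label{introsec}

Plane partitions in a $u\times v\times w$ box are in bijection with tilings
of a hexagon with sides $u,v,w,u,v,w$ by rhombi made of two unit
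equilateral triangles \cite{DT}. By MacMahon's theorem
\cite[Secs.~429 and 494]{MM}, this hexagon has
\[
B(u,v,w)=\prod_{i=1}^{u}\prod_{j=1}^{v}\prod_{l=1}^{w}
\frac{i+j+l-1}{i+j+l-2}
\]
tilings. Propp \cite[Problem~4]{Propp} asked what happens to this number
when two of the innermost triangles of a regular hexagon are deleted.
Fulmek and Krattenthaler \cite{FK} settled the case of adjacent triangles,
and Eisenk\"olbl \cite{Eis} the case of opposite ones.

Her result is more general. Draw the hexagon with sides $n,n,N,n,n,N$ so
that the sides of length $N$ are vertical. Its horizontal symmetry axis
carries $n+1$ lattice vertices if $N$ is even and $n$ if $N$ is odd; we
number them from the left. The \emph{bowtie} at such a vertex consists of
the two unit triangles which contain the vertex and are bisected by the
axis (see Figure~\ref{pathfi}). The following two theorems cover every
bowtie contained in the hexagon.

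\begin{theorem}[Eisenk\"olbl]\label{th1}
Let $N=2m\ge2$ and $1\le s\le n-1$. If the bowtie at the $(s+1)$-th vertex
is removed from the hexagon, the remaining region has
\[
\frac{(2m-1)\binom{2m-2}{m-1}\binom{2n-2s}{n-s}\binom{2s}{s}}
{\binom{2m+2n}{m+n}}\,B(n,n,2m)
\]
rhombus tilings.
\end{theorem}

\begin{theorem}[Eisenk\"olbl]\label{th2}
Let $N=2m+1\ge1$ and $1\le s\le n$. If the bowtie at the $s$-th vertex is
removed from the hexagon, the remaining region has
\[
\frac{(2m+1)\binom{2m}{m}\binom{2n-2s}{n-s}\binom{2s-2}{s-1}}
{\binom{2m+2n}{m+n}}\,B(n,n,2m+1)
\]
rhombus tilings.
\end{theorem}

The proof in \cite{Eis} halves the region by Ciucu's factorization theorem
\cite{Ci1} and evaluates a determinant for each half, one of them by
identification of factors. The theorems were later extended to symmetric
``shamrock'' holes by Ciucu \cite{Ci2} and by Lai and Rohatgi \cite{LR};
the latter combine the factorization theorem with inductions based on Kuo
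condensation. The bowtie squeezing theorem of Ciucu, Lai and Rohatgi
\cite{CLR}, for which Byun \cite{Byun} found a short proof, compares a
hexagon with a bowtie hole to a hexagon with a triangular hole, whose
tilings must then be counted separately. General formulas for the inverse
Kasteleyn matrix of a hexagon, of which the counts above are single entries
up to sign and the factor $B(n,n,N)$, are due to Petrov \cite{Pet} and
Gilmore \cite{Gil}.

The closest approach to ours is Gilmore's, which also starts from the
lattice path matrix of the full hexagon with one row and one column added.
Turning binomial coefficients into polynomials by removing common factors
is a standard device, used in \cite{Eis} as well, and interpolation enters
\cite{Pet} through an inverse Vandermonde matrix. The step that makes our
proof short is to \emph{continue the paths out of the hexagon, to points on
the symmetry axis}. After that no matrix has to be factored or explicitly
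inverted, no induction is needed, and both parities of $N$ are treated at
once. Apart from MacMahon's formula, we quote only the
Lindstr\"om--Gessel--Viennot lemma.

\section{Outline of the proof of Theorems~\ref{th1} and \ref{th2}}
\label{outlsec}

Write $N=2k+1+\eps$ with $\eps\in\{0,1\}$. Let $c=n+\eps$ be the number of
vertices on the axis, and suppose that $a$ of them lie to the left and $b$
of them to the right of the center of the bowtie. Then
\[
c=a+b+1,\qquad a,b\ge\eps .
\]
Let $T$ be the number of tilings of the hexagon with the bowtie removed,
and put $B=B(n,n,N)$ and $\mu_t=\binom{2t}{t}$. We shall prove
\begin{equation}\label{main}
\frac TB=\frac{(2k+1)\,\mu_k\,\mu_a\,\mu_b}{\mu_{a+b+k+1}} .
\end{equation}
This is Theorem~\ref{th1} for $\eps=1$, $(k,a,b)=(m-1,s,n-s)$, and
Theorem~\ref{th2} for $\eps=0$, $(k,a,b)=(m,s-1,n-s)$.

\smallskip
{\it Step 1: We have $T/B=f(a)$, where $f(t)$ is a linear combination of
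numbers of paths ending on the axis (Section~\ref{pathsec}).}

\smallskip
{\it Step 2: Up to an explicit factor, $f$ is a polynomial of degree at
most $k$, and its values at $t=c,\dots,c+k$ are central binomial
coefficients (Section~\ref{axissec}).}

\smallskip
{\it Step 3: Interpolation gives $f(a)$ as a sum, and this sum factors
(Sections~\ref{sumsec} and \ref{finalsec}).}

\smallskip
We use the notation $(z)_h=z(z+1)\cdots(z+h-1)$, with $(z)_0=1$. From
$\mu_t=4^t(\frac12)_t/t!$ we get
\begin{equation}\label{mu}
\frac{\mu_t}{\mu_{t+h}}=\frac{(t+1)_h}{4^h\,(t+\frac12)_h},
\qquad
(2k+1)\mu_k=\frac{4^k(\frac32)_k}{k!}.
\end{equation}

\section{From tilings to a combination of path counts}\label{pathsec}

Take $\sqrt3/2$ as the horizontal unit and $1/2$ as the vertical unit, and
place the hexagon so that its axis is $y=0$ and its left side lies on
$x=\eps$. The midpoints of the vertical lattice edges are then the integer
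points $(x,y)$ with $x+y$ even. Those on the left side, on the right side
and on the line $y=0$ are, respectively,
\[
P_i=(\eps,N+1-2i),\qquad Q_i=(2n+\eps,N+1-2i),\qquad Z_t=(2t,0),
\]
where $1\le i\le N$ and $t$ is an integer. The center of the bowtie is
$(2a+1,0)$, and its two vertical edges have midpoints
\[
Q_0:=Z_a,\qquad P_0:=Z_{a+1}.
\]
A \emph{path} consists of steps $(1,1)$ and $(1,-1)$ and may have length
zero. We write $\cP(X\to Y)$ for the number of paths from $X$ to $Y$ in the
whole plane.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.78cm,y=0.45cm]
\draw (1,4)--(4,7)--(7,4)--(7,-4)--(4,-7)--(1,-4)--cycle;
\fill[gray!55] (4,1)--(4,-1)--(5,0)--cycle;
\fill[gray!55] (6,1)--(6,-1)--(5,0)--cycle;
\draw[dashed] (7,3)--(10,0)--(7,-3);
\draw[dashed] (7,1)--(8,0)--(7,-1);
\draw[very thick] (1,3)--(2,4)--(3,3)--(4,4)--(6,2)--(7,3);
\draw[very thick] (1,1)--(2,2)--(4,0);
\draw[very thick] (6,0)--(7,1);
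\draw[very thick] (1,-1)--(2,0)--(5,-3)--(7,-1);
\draw[very thick] (1,-3)--(3,-5)--(4,-4)--(5,-5)--(7,-3);
\foreach \y in {3,1,-1,-3}{\fill (1,\y) circle (2pt);
                           \fill (7,\y) circle (2pt);}
\foreach \x in {4,6,8,10}{\fill (\x,0) circle (2pt);}
\node[left] at (1,3) {$P_1$};
\node[left] at (1,-3) {$P_N$};
\node[above right] at (7,3) {$Q_1$};
\node[below right] at (7,-3) {$Q_N$};
\node[left] at (4,-0.3) {$Q_0$};
\node[right] at (6,-0.4) {$P_0$};
\node[right] at (8,0) {$Z_c$};
\node[right] at (10,0) {$Z_{c+k}$};
\end{tikzpicture}
\caption{A bowtie and a family of paths for $n=3$, $N=4$, $s=2$. Here
$\eps=1$, $k=1$, $a=2$, $b=1$, $c=4$.}\label{pathfi}
\end{figure}

\begin{lemma}\label{paths}
There are numbers $\lambda_1,\dots,\lambda_N$ such that
\begin{equation}\label{system}
\sum_{i=1}^N\lambda_i\,\cP(P_i\to Q_j)=\cP(P_0\to Q_j)
\qquad\text{for }j=1,\dots,N.
\end{equation}
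If we set $f(t)=\sum_{i=1}^N\lambda_i\,\cP(P_i\to Z_t)$, then $T/B=f(a)$.
\end{lemma}

\begin{proof}
We use the usual encoding of tilings: in every rhombus with two vertical
sides, join the midpoints of these sides. The tilings of the full hexagon
then correspond bijectively to the families of vertex-disjoint paths from
$\{P_1,\dots,P_N\}$ to $\{Q_1,\dots,Q_N\}$. (A path between two points of
the hexagon cannot leave it, because its steps are parallel to the slanted
sides.) Deleting the triangle to the right of $Q_0$ and the triangle to the
left of $P_0$ creates one more end point and one more starting point. So
$T$ counts the families of vertex-disjoint paths from $\{P_0,\dots,P_N\}$
to $\{Q_0,\dots,Q_N\}$. Such a family avoids the bowtie automatically, since
none of its steps leaves $Q_0$ or enters $P_0$. If $Q_0$ or $P_0$ lies on a
side of the hexagon, its path has length zero.

The Lindstr\"om--Gessel--Viennot lemma \cite{Lin,GV} states that
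$\det(\cP(P_i\to Q_j))$ is the sum of $\operatorname{sgn}\sigma$ over all
permutations $\sigma$ and all families of vertex-disjoint paths
$P_i\to Q_{\sigma(i)}$. In the full hexagon, disjoint paths keep their
vertical order, so $\sigma$ is the identity. In the presence of the bowtie,
add the horizontal segment from $Q_0$ to $P_0$. It joins two of the paths
and meets no other. We obtain $N$ disjoint curves running from left to
right, which again keep their order, so $\sigma$ is a transposition
$(0\ i)$. Hence
\[
\det_{1\le i,j\le N}\bigl(\cP(P_i\to Q_j)\bigr)=B,\qquad
\det_{0\le i,j\le N}\bigl(\cP(P_i\to Q_j)\bigr)=-T.
\]
As $B\ne0$, the system \eqref{system} has a solution. In the second
determinant, subtract $\lambda_i$ times row $i$ from row $0$ for
$i=1,\dots,N$. Since $\cP(P_0\to Q_0)=0$, row $0$ becomes
$(-f(a),0,\dots,0)$. Thus $-T=-f(a)B$.
\end{proof}

\section{The path counts along the symmetry axis}\label{axissec}

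The next lemma determines $f$ without any computation of the $\lambda_i$.

\begin{lemma}\label{axis}
\textup{(i)} There is a polynomial $p$ of degree at most $k$ such that
\[
f(t)=\frac{\mu_t}{(t+1)_k}\,p(t)\qquad\text{for all integers }t\ge\eps .
\]
\textup{(ii)} For $j=0,\dots,k$ we have $f(c+j)=\mu_{b+j}$.
\end{lemma}

\begin{proof}
(i) Each of $P_1,\dots,P_N$ has the form $(\eps,\pm(2h+\eps))$ with
$0\le h\le k$. For $t\ge\eps$, the number of paths from this point to $Z_t$
is
\[
\binom{2t-\eps}{t+h}
=\frac{\mu_t}{2^\eps}\cdot\frac{(t-\eps-h+1)_h}{(t+1)_h},
\]
where both sides vanish if $t-\eps<h$. Multiplied by $(t+1)_k/\mu_t$, this
is a polynomial in $t$ of degree $k$.

(ii) The points $P_0,\dots,P_N$ lie on or to the left of the line
$x=2n+\eps$, and $Z_{c+j}$ lies $2j+\eps\le N-1$ steps to the right of it.
So a path from $P_i$ to $Z_{c+j}$ meets this line in exactly one point, and
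there $|y|\le N-1$. That point is one of $Q_1,\dots,Q_N$ (see the dashed
lines in Figure~\ref{pathfi}). Therefore
\[
\cP(P_i\to Z_{c+j})=\sum_{l=1}^N\cP(P_i\to Q_l)\,\cP(Q_l\to Z_{c+j})
\qquad\text{for }i=0,\dots,N.
\]
Together with \eqref{system}, this gives
$f(c+j)=\cP(P_0\to Z_{c+j})=\mu_{c+j-a-1}=\mu_{b+j}$.
\end{proof}

\section{A summation}\label{sumsec}

The following identity is a case of the Pfaff--Saalsch\"utz formula
\cite[(2.3.1.3)]{Sl}, which also serves in \cite{Eis}. We prove it
directly.

\begin{lemma}\label{sum}
For integers $a,k\ge0$ we have, as rational functions of $z$,
\[
\sum_{j=0}^k(-1)^j\binom kj\frac{(z+j+2)_{a+k}}{(z+j+\frac12)_{a+1}}
=(\tfrac32)_k\,(a+1)_k\,\frac{(z+k+2)_a}{(z+\frac12)_{a+k+1}} .
\]
\end{lemma}

\begin{proof}
The sum, $S(z)$ say, arises from $(z+2)_{a+k}/(z+\frac12)_{a+1}$ by applying
the difference operator $g(z)\mapsto g(z)-g(z+1)$ exactly $k$ times. This
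quotient is a polynomial of degree less than $k$ plus a linear combination
of fractions $1/(z+u)$. The $k$ differences annihilate the polynomial and
turn $1/(z+u)$ into $k!/(z+u)_{k+1}$. Hence $S(z)=O(z^{-k-1})$ as
$z\to\infty$, and the polynomial
\[
(z+\tfrac12)_{a+k+1}\,S(z)=\sum_{j=0}^k(-1)^j\binom kj
(z+\tfrac12)_j\,(z+j+a+\tfrac32)_{k-j}\,(z+j+2)_{a+k}
\]
has degree at most $a$. The last factor of every term is divisible by
$(z+k+2)_a$, so the polynomial equals $C\,(z+k+2)_a$ for a constant $C$. At
$z=-\frac12$ only the term $j=0$ survives, and we get
$C\,(k+\frac32)_a=(a+1)_k(\frac32)_{a+k}$. Thus $C=(\frac32)_k(a+1)_k$.
\end{proof}

\section{Proof of Theorems~\ref{th1} and \ref{th2}}\label{finalsec}

By Lemma~\ref{axis} and \eqref{mu}, the polynomial $p$ has degree at most
$k$ and takes the values
\[
p(c+j)=(c+j+1)_k\,\frac{\mu_{b+j}}{\mu_{c+j}}
=\frac{(b+j+1)_{a+k+1}}{4^{a+1}\,(b+j+\frac12)_{a+1}},
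\qquad j=0,\dots,k.
\]
Since $c-a=b+1$, the coefficient of $p(c+j)$ in Lagrange's interpolation
formula for $p(a)$ is
\[
\prod_{\substack{0\le l\le k\\ l\ne j}}\frac{b+1+l}{l-j}
=\frac{(b+1)_{k+1}}{k!}\binom kj\frac{(-1)^j}{b+j+1}.
\]
Therefore, by Lemma~\ref{sum} with $z=b$,
\begin{align*}
p(a)&=\frac{(b+1)_{k+1}}{4^{a+1}\,k!}
\sum_{j=0}^k(-1)^j\binom kj\frac{(b+j+2)_{a+k}}{(b+j+\frac12)_{a+1}}\\
&=(a+1)_k\cdot\frac{4^k(\frac32)_k}{k!}\cdot
\frac{(b+1)_{a+k+1}}{4^{a+k+1}\,(b+\frac12)_{a+k+1}} .
\end{align*}
By \eqref{mu}, the last two factors are $(2k+1)\mu_k$ and
$\mu_b/\mu_{a+b+k+1}$. As $a\ge\eps$, Lemmas~\ref{paths} and \ref{axis}(i)
now give
\[
\frac TB=f(a)=\frac{\mu_a}{(a+1)_k}\,p(a)
=\frac{(2k+1)\,\mu_k\,\mu_a\,\mu_b}{\mu_{a+b+k+1}} .
\]
This is \eqref{main}, and both theorems follow. \qed

\end{document}
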